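\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}\newcommand{\bE}{\mathbf E}\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\Leb}{Leb}

\title[Differentiation of non-hyperbolic chaos]{Differentiation of non-hyperbolic chaos\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove linear response for open classes of infinite deterministic networks of circle maps with nearest-neighbor interaction and arbitrary smooth on-site dynamics.
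No hyperbolic splitting is assumed and no parameter is excluded.
On $\Z^d$ we require expansion in the two neighbors along one axis.
This covers all small dissipative perturbations of a non-hyperbolic lattice of coupled standard maps, and proves Kubo's formula for it.
On regular trees of large degree no expansion is required: any non-flat pair interaction will do, and the response stays differentiable even across a bifurcation that creates a sink.
The proof is an exact sampler for the physical measure.
Its derivative is an unbiased estimator of the response with finite variance and, on $\Z^d$, finite expected cost.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results of the paper}

It is a long-standing problem to explain why large chaotic systems should have a linear response when they are not hyperbolic, and to compute that response.
The fast response formula of Ni \cite{Ni} computes it in the hyperbolic case.
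For many extended systems, however, its existence is itself in dispute \cite[section 6.3]{Ni}, \cite{WG19}.
The obstacle is that without hyperbolicity there are folds, tangencies and sinks, and the orbit-wise derivative can be neither shadowed nor integrated by parts along unstable manifolds.

This paper solves the problem for two open classes of infinite networks
\[
 x_v(t)=F_\gamma\bigl((x_u(t-1))_{u\sim v},\,x_v(t-1),\,x_v(t-2)\bigr),\qquad x_v(t)\in\T=\R/\Z .
\]
Here $u\sim v$ means that $u$ is a neighbor of $v$, and $\gamma$ is the parameter.
Fix any $r\ge1$.

\emph{Lattices} (theorem~\ref{t:lattice}).
The graph is $\Z^d$, and $F_\gamma$ is any smooth family of rules close to
\[
 m\,(x_{v+e_1}+x_{v-e_1})+G(\text{all other inputs}),
\]
where $m$ is an integer, $|m|\ge2$, and $G$ is an arbitrary smooth function of any size.
The theorem also covers rules close to a large integer multiple of any rule that is a circle diffeomorphism in each of $x_{v\pm e_1}$.

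\emph{Trees} (theorem~\ref{t:tree}).
The graph is a regular tree of sufficiently large degree, and
\[
 x_v(t)=g_\gamma\bigl(x_v(t-1),x_v(t-2)\bigr)+\sum_{u\sim v}\psi_\gamma\bigl(x_v(t-1),x_u(t-1)\bigr).
\]
Here $g$ is an arbitrary smooth function, and $\psi$ satisfies an open and dense non-flatness condition.

In both cases we prove that Lebesgue almost every orbit has the same statistics $\rho_\gamma$, that $\rho_\gamma$ mixes exponentially, and that $\rho_\gamma(\Phi)$ is $C^r$ in $\gamma$ for every smooth local observable $\Phi$.
The derivative is given by Ruelle's series, which converges exponentially.

These systems can be far from hyperbolic (section~\ref{s:examples}).
The first class contains a symplectic lattice with an elliptic band and no dominated splitting, together with all its small perturbations.
The second contains a family in which every finite network acquires a sink through a saddle-node bifurcation.
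The infinite network acquires this sink too, inside the support of $\rho_\gamma$, yet $\rho_\gamma$ remains $C^r$ across the bifurcation.

The mechanism is that fresh initial data reach every site along the edge of its past light cone, where they act as noise.
We make this precise in four steps, under a single condition on the local rule (definition~\ref{d:mixing}).
\begin{enumerate}
\item Slice space-time into light-like levels, and expand the conditional density of a variable given the higher levels (lemma~\ref{l:expand}).
\item Rewrite the expansion as a mixture of positive densities, with weights that depend neither on the orbit nor on $\gamma$ (lemma~\ref{l:mixture}).
\item Choose the terms of the mixture at random, and show that this leads to a finite computation whose output has the physical distribution (lemmas~\ref{l:stop} and~\ref{l:compare}).
\item Differentiate that finite computation (lemma~\ref{l:derivative} and theorem~\ref{t:main}).
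\end{enumerate}

The second main result is the algorithm that comes with the proof.
It produces independent, unbiased, finite-variance samples of the linear response of the infinite system.
It needs no unstable subspace and no truncation in space or time.
On $\Z^d$, root-mean-square error $\eta$ has expected cost $O(\eta^{-2})$.

The last result concerns finite lattices at infinite time (theorem~\ref{t:finite}).
On a periodic lattice of side $M$, a noise of size $e^{-cM}$ is enough to bring the local averages of every stationary measure exponentially close to those of $\rho_\gamma$.

Section~\ref{s:prep} sets up the notation.
Sections~\ref{s:expand} to~\ref{s:response} carry out the four steps.
Section~\ref{s:verify} verifies the condition for lattices and trees.
Section~\ref{s:discuss} discusses the cost and what is not proved, and section~\ref{s:examples} gives the examples.

\subsection{Literature review}

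Ruelle proved linear response for hyperbolic attractors \cite{R97}, and Dolgopyat for certain partially hyperbolic systems \cite{Dol}.
Ni \cite{Ni} turned Ruelle's formula into an estimator that is efficient in high dimensions, and asked how to go beyond hyperbolicity.
In low dimensions linear response can fail, already for unimodal maps \cite{Bal,R09}.
For large systems it is usually justified by the chaotic hypothesis of Gallavotti and Cohen \cite{GC}.
Wormell and Gottwald \cite{WG18,WG19} showed, by stochastic reductions and numerics, that response may emerge in heat-bath and mean-field models through heterogeneity or self-generated noise.
They also showed that it may fail there, so some condition is needed.

The rigorous theory of coupled map lattices began with Bunimovich and Sinai \cite{BS}; see also \cite{BK,KL} and, for one-directional coupling, \cite{KZ}.
Jiang and de la Llave proved linear response in the thermodynamic limit \cite{JL}, and S\'elley and Tanzi proved it for mean-field coupling \cite{ST}.
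These are the results closest to ours.
They assume hyperbolic or expanding units and weak coupling.
We do not know of a published proof of linear response for a strongly coupled, non-hyperbolic network with local interactions.

The idea of integrating out the variable at the edge of the light cone is not ours.
It underlies the theory of permutive cellular automata \cite{Hed,MST}, dual-unitary circuits \cite{BKP}, and their classical analogues \cite{FG,CDKP,Lak}.
Those models preserve the uniform measure exactly.
The stability of such solvable models under perturbation was raised, and partly answered for quantum circuits, in \cite{KBP}.
Our systems need not preserve any known measure.

The positive mixture in step (2) is a Kalikow-type decomposition \cite{Kal}.
Its use for exact sampling goes back to work on stochastic processes with long memory \cite{CFF,GLO}, which followed Propp and Wilson \cite{PW}.
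Adding a path derivative to a likelihood ratio is also classical \cite{LE}.
What is new here is to apply these devices to a noiseless system, in which earlier values determine later ones, and to prove that the sampler stops fast enough to be differentiated.

\section{Preparations}\label{s:prep}

\subsection{Networks and notations}

Write $e(\theta)=\exp(2\pi i\theta)$.
Fix a countable graph with vertex set $V$ and degrees at most $\Delta$, where $\Delta\ge2$.
We assume that it has a \emph{height} $b:V\to\{0,1,2,\dots\}$ with the following properties.
The heights of neighbors differ by at most one.
Every vertex has exactly $k\ge1$ higher neighbors and at most one lower neighbor.
There are two main examples.
\begin{itemize}
\item On $\Z^d$, take $b(v)=\max(v_1,-1-v_1)$. Then $k=1$.
\item On the $\Delta$-regular tree, let $b$ be the distance to the nearer endpoint of a fixed edge. Then $k=\Delta-1$.
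\end{itemize}

A \emph{node} is a pair $z=(v,t)\in V\times\Z$, and its \emph{age} is $a(z)=-t$.
Its \emph{inputs} are $(v,t-1)$, $(v,t-2)$, and the nodes $(u,t-1)$ with $u\sim v$.
There are at most $\Delta+2\le2\Delta$ of them.
The $k$ inputs $(u,t-1)$ with $u$ higher than $v$ are the \emph{outer inputs}, and the rest are the \emph{side inputs}.
The governing equation is
\begin{equation}\label{e:rule}
 x_z=F_z(y,w,\gamma),
\end{equation}
where $y\in\T^k$ lists the values at the outer inputs, $w$ lists the values at the side inputs, $\gamma$ lies in an interval, and $F_z$ is $C^\infty$.

The lemmas allow $F_z$ to depend on the whole node.
The network is \emph{autonomous} if $F_z$ depends only on $v$.
Then \eqref{e:rule} defines a continuous map
\[
 f_\gamma:(x(t-1),x(t-2))\mapsto(x(t),x(t-1))
\]
of $\cM=(\T^2)^V$ with the product topology.
We write $\Leb$ for the product Lebesgue measure on $\cM$.
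A \emph{local observable} is a smooth real function of finitely many coordinates.

Define the \emph{level} $\ell$ and the \emph{potential} $h$ of $z=(v,t)$ by
\[
 \ell(z)=a(z)-b(v),\qquad h(z)=a(z)+2b(v).
\]
Then $\ell\le a\le h$. Checking each type of input gives
\begin{equation}\label{e:lh}
\begin{aligned}
 \ell(z')&=\ell(z), & h(z')&=h(z)+3 &&\text{if $z'$ is an outer input of $z$},\\
 \ell(z')&>\ell(z), & h(z')&\le h(z)+2 &&\text{if $z'$ is a side input of $z$}.
\end{aligned}
\end{equation}

The \emph{cone} $\cO(z)$ consists of $z$, its outer inputs, their outer inputs, and so on.
Each node is an outer input of at most one node.
Hence $\cO(z)$ is a $k$-ary tree, and any two cones are nested or disjoint.
On $\Z^d$ a cone is a single light ray.

\subsection{The outer mixing condition}

For a function $u$ on $\T$ and $j\ge1$, put
\[
 \|u\|_j=\Bigl|\int u\Bigr|+\|u^{(j)}\|_{L^2}.
\]
These norms increase with $j$. By the Cauchy--Schwarz inequality,
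\begin{equation}\label{e:sobolev}
 \sum_n|\hat u(n)|\le\|u\|_1,\qquad \sup|u^{(i)}|\le\|u\|_{i+1}.
\end{equation}

Freeze $w$ and $\gamma$, push a product density forward by $F_z$, and subtract its mean.
This defines the multilinear operator
\[
 \cN_z(u_1,\dots,u_k)=F_z(\cdot,w,\gamma)_*(u_1\otimes\dots\otimes u_k)-\prod_i\int u_i .
\]
A priori the result is a distribution.
Its zeroth Fourier coefficient vanishes, and for $n\ne0$ its $n$-th coefficient is $\int e(-nF_z(y,w,\gamma))\prod_iu_i(y_i)\,dy$.
Below, $\partial^\alpha$ denotes a partial derivative in $(w,\gamma)$.

\begin{definition}[outer mixing]\label{d:mixing}
The network is \emph{outer mixing of order $r\ge1$} if there are an integer $s\ge1$ and numbers $\Lambda\ge1$, $\delta>0$ such that the following hold for all $z,w,\gamma$.
\begin{enumerate}
\item All partial derivatives of $F_z$ of orders $1,\dots,r$ are bounded by $\Lambda$.
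\item $\|\partial^\alpha\cN_z(u_1,\dots,u_k)\|_{j-|\alpha|}\le\delta\prod_i\|u_i\|_j$ whenever $s+|\alpha|\le j\le s+r$.
\item $\delta\le B^{-4r-4}$, where $B=12r\Delta^3\Lambda$.
\end{enumerate}
\end{definition}

\begin{remark*}
This is a condition on one step at one site.
The dependence on the side inputs may be arbitrarily strong and may have critical points.
\end{remark*}

We assume outer mixing throughout sections~\ref{s:expand} to~\ref{s:response}.
Put $\lambda=B^{r+1}$ and $\varepsilon=1/(9\Delta\lambda^3)$.
Since $B\ge48\Delta$,
\begin{equation}\label{e:constants}
 \lambda\ge14\Delta^2,\qquad \delta\le2^{-r-2}\varepsilon .
\end{equation}
In those sections, constants $C$ depend only on $r,\Delta,\Lambda$ and the observables, including the sets of nodes on which the observables depend.

\section{Expanding the conditional densities}\label{s:expand}

A \emph{tree at $z$} is either the empty set or a finite connected subset of $\cO(z)$ containing $z$.
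A nonempty tree $\tau$ consists of $z$ and of trees $\tau_1,\dots,\tau_k$ at the outer inputs $z_1,\dots,z_k$ of $z$.
Define
\[
 n_\emptyset=1,\qquad n_\tau=\cN_z(n_{\tau_1},\dots,n_{\tau_k}).
\]
Thus $n_\tau$ is a function on $\T$.
It depends on $\gamma$ and on the values at the \emph{side inputs of $\tau$}, meaning the side inputs of its nodes.
For $\tau\ne\emptyset$ it has mean zero.
We write $\tau\prec L$ if all nodes of $\tau$ have age less than $L$; this includes the empty tree.

Start the network at time $-T$ from independent initial values $x_v(-T)$, $x_v(-T-1)$, where each $x_v(-T)$ has a smooth density.
We write $\E$ for the corresponding expectation.
Let $\cF_\ell$ be the $\sigma$-algebra generated by all $x_z$ with $\ell(z)>\ell$.

\begin{lemma}[expansion of conditional densities]\label{l:expand}
Take nodes of level $\ell$ and age at most $T$ whose cones are disjoint.
Given $\cF_\ell$, their values are independent and have densities $p_z$.
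If $a(z)<T$, then
\begin{equation}\label{e:recursion}
 p_z=1+\cN_z(p_{z_1},\dots,p_{z_k}).
\end{equation}
If the initial values are uniform, then $p_z=\sum_{\tau\prec T}n_\tau$, summed over trees at $z$.
\end{lemma}

\begin{proof}
By \eqref{e:lh}, $\cF_\ell$ is generated by the initial values of level greater than $\ell$.
The value $x_z$ is a function of the values at side inputs of nodes in $\cO(z)$, and of the initial values at the nodes of age $T$ in $\cO(z)$.
The former are $\cF_\ell$-measurable.
The latter have level $\ell$, so they are independent of $\cF_\ell$.
Disjoint cones use disjoint sets of such initial values, which proves conditional independence.

Applying this to $z_1,\dots,z_k$ gives \eqref{e:recursion}.
By induction and definition~\ref{d:mixing}, each $p_z$ has finite norm $\|p_z\|_s$.
The last formula follows by induction from age $T$, where $p_z=1$, using multilinearity.
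\end{proof}

The terms $n_\tau$ have both signs.
To turn the sum into a mixture, define
\[
 \pi(\tau)=\varepsilon^{|\tau|},\quad q_\tau=1+\varepsilon^{-|\tau|}n_\tau\quad(\tau\ne\emptyset),
 \qquad \pi(\emptyset)=1-\sum_{\tau\ne\emptyset}\pi(\tau),\quad q_\emptyset=1 .
\]
There are at most $\binom{kj}{j}\le(3\Delta)^j$ trees at $z$ with $j$ nodes.
Hence $\pi$ is a probability distribution on the trees at $z$, and $\pi(\emptyset)>0$.

\begin{lemma}[positive mixture]\label{l:mixture}
Each $q_\tau$ is a probability density.
It is jointly $C^r$ in its argument, in the values at the side inputs of $\tau$, and in $\gamma$.
All partial derivatives of $q_\tau-1$ of orders $0,\dots,r$ are bounded by $1/4$.
If the initial values are uniform and $a(z)\le L\le T$, then
\begin{equation}\label{e:dominate}
 p_z\ge\sum_{\tau\prec L}\pi(\tau)\,q_\tau .
\end{equation}
\end{lemma}

\begin{proof}
As a distribution, $n_\tau$ is a finite signed sum of pushforwards of Lebesgue measure by smooth maps.
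So it is smooth in the parameters, and the Leibniz rule applies.
For $|\alpha|\le r$, this rule writes $\partial^\alpha n_\tau$ as a sum of at most $|\tau|^{|\alpha|}$ terms.
In each term the operator at $z'\in\tau$ is replaced by $\partial^{\alpha_{z'}}\cN_{z'}$, where $\sum_{z'}|\alpha_{z'}|=|\alpha|$.

We claim that each term has $\|\cdot\|_{s+r-|\alpha|}$ at most $\delta^{|\tau|}$.
Suppose that the subtrees $\tau_1,\dots,\tau_k$ carry $i$ derivatives in total.
By induction and monotonicity of the norms, their terms have $\|\cdot\|_{s+r-i}$ at most $\delta^{|\tau_1|},\dots,\delta^{|\tau_k|}$.
Definition~\ref{d:mixing} at the root, with $j=s+r-i$, proves the claim.

By these bounds and the Cauchy--Schwarz inequality, the Fourier series of every derivative of $n_\tau$ of total order at most $r$ converges uniformly in all variables.
Hence $n_\tau$ is $C^r$.
By \eqref{e:sobolev} and \eqref{e:constants}, for $\tau\neq\emptyset$ these derivatives are bounded by
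\[
 |\tau|^r\delta^{|\tau|}\le(2^r\delta)^{|\tau|}\le\tfrac14\varepsilon^{|\tau|}.
\]
This proves the statements on $q_\tau$.
Finally, since $q_\tau>0$,
\[
 p_z=1+\sum_{\emptyset\ne\tau\prec T}n_\tau
 \ge\sum_{\tau\prec T}\pi(\tau)q_\tau\ge\sum_{\tau\prec L}\pi(\tau)q_\tau .\qedhere
\]
\end{proof}

\section{Exact sampling of the physical measure}\label{s:sampler}

Lemma~\ref{l:mixture} suggests how to sample $x_z$: draw $\tau$, obtain the values at its side inputs, then draw from $q_\tau$.
Usually $\tau$ is empty and nothing else is needed.
The difficulty is that two requested nodes may lie in one cone.
They are then not conditionally independent, and the younger must be computed from the older by \eqref{e:rule}.
This creates further requests.

\subsection{Definition of the sampler}\label{s:define}

Let $A$ be a finite set of nodes of nonnegative age.

\emph{Exploration.}
Initially the nodes of $A$ are \emph{pending}.
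As long as some node is pending, perform the following stage.
\begin{enumerate}
\item Let $P$ be the set of pending nodes of the smallest level.
\item Call $z$ \emph{computed} if it lies in the cone of a node of $P$, and $\cO(z)\setminus\{z\}$ meets $P$.
\item Call $z$ \emph{sampled} if it is not computed, and it is in $P$ or is an outer input of a computed node.
For each sampled $z$, draw an independent tree $\tau_z$ from $\pi$.
\item Remove $P$ from the pending set.
Add the side inputs of the computed nodes and of the trees $\tau_z$ of this stage.
\end{enumerate}

All computed and sampled nodes of a stage have the level of $P$, and none is older than the oldest node of $P$.
The added nodes have higher levels, so no level is treated twice.

The sampled nodes of a stage have disjoint cones.
Indeed, suppose that $z$ and $z'$ are sampled and $z'\in\cO(z)\setminus\{z\}$.
Then either $z'\in P$, or $z'$ is an outer input of a computed node lying in $\cO(z)$.
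In both cases $\cO(z)\setminus\{z\}$ meets $P$.
Since $z$ lies in the cone of a node of $P$, it is computed, which is a contradiction.

Let $\omega$ denote the outcome of the exploration.
Let $\cC$ be the set of all computed and sampled nodes, and let $D$ be the largest age in $\cC$, with $D=0$ if $A$ is empty.
The law of $\omega$ does not depend on $\gamma$.

\emph{Evaluation.}
If $\cC$ is finite, go through it from the oldest node to the youngest.
At a computed node apply \eqref{e:rule}.
At a sampled node draw $x_z$ from $q_{\tau_z}$.
In both cases, the values required belong to older nodes of $\cC$.
The output is $x_A=(x_z)_{z\in A}$.

We write $\bP$ and $\bE$ for probability and expectation in this procedure.

\subsection{The exploration stops}

For a set $S$ of nodes, put $W(S)=\sum_{z\in S}\lambda^{h(z)}$.

\begin{lemma}[exponential tail of the depth]\label{l:stop}
The set $\cC$ is almost surely finite, and
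\[
 \bE\lambda^D\le 6\Delta\,W(A),\qquad |\cC|\le2|A|(2\Delta)^D\qquad(A\ne\emptyset).
\]
\end{lemma}

\begin{remark*}
The key is the gap between $3$ and $2$ in \eqref{e:lh}.
The side inputs of a computed node have a smaller potential than the pending node that forced the computation.
\end{remark*}

\begin{proof}
Consider one stage.
From each computed node we reach a node of $P$ by $j\ge1$ steps to outer inputs.
That node and $j$ determine the computed node.
Hence, by \eqref{e:lh},
\[
 W(\text{computed})\le\sum_{j\ge1}\lambda^{-3j}W(P)\le2\lambda^{-3}W(P),
\]
\[
 W(\text{sampled})\le W(P)+k\lambda^3W(\text{computed})\le(1+2\Delta)W(P).
\]
The sum of these two weights is at most $3\Delta W(P)$.

The side inputs of the computed nodes have total weight at most
\[
 2\Delta\lambda^2\,W(\text{computed})\le4\Delta\lambda^{-1}W(P).
\]
If $z$ is sampled and $|\tau_z|=j$, then $\tau_z$ has at most $2\Delta j$ side inputs.
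Each has potential at most $h(z)+3(j-1)+2$.
Their expected total weight is therefore at most
\[
 \lambda^{h(z)}\sum_{j\ge1}(3\Delta\varepsilon)^j\,2\Delta j\,\lambda^{3j-1}
 =\frac{2\Delta}{\lambda}\lambda^{h(z)}\sum_{j\ge1}j3^{-j}=\frac{3\Delta}{2\lambda}\lambda^{h(z)} .
\]
Given the previous stages, the nodes added in this stage thus have expected weight at most
\[
 (4\Delta+\tfrac92\Delta^2)\lambda^{-1}W(P)\le\tfrac12W(P).
\]

Let $P_i$ be the set treated in stage $i$, taken to be empty after the exploration stops.
The sets $P_i$ are disjoint, and each of their nodes is in $A$ or was added in an earlier stage.
So $w_n=\bE\sum_{i\le n}W(P_i)$ satisfies $w_n\le W(A)+\frac12w_{n-1}$.
This gives $w_n\le2W(A)$, and hence $\bE W(\cC)\le6\Delta W(A)$.
Since $h\ge a\ge0$ on $\cC$, the weight $W(\cC)$ bounds both $|\cC|$ and $\lambda^D$.

Finally, each node of $\cC$ is reached from $A$ by at most $D$ steps to inputs.
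This gives the bound on $|\cC|$.
\end{proof}

\subsection{Comparison with the true dynamics}

\begin{lemma}[comparison]\label{l:compare}
Start the network at time $-T$ as in section~\ref{s:expand}, and let $0\le L\le T$.
Assume that \eqref{e:dominate} holds at every node of age at most $L$.
If all ages in $A$ lie in $[0,L]$, then for every bounded measurable $\Phi$ on $\T^A$,
\[
 \bigl|\,\E[\Phi(x_A)\mid\cF_L]-\bE\,\Phi(x_A)\bigr|\le2\sup|\Phi|\;\bP(D>L)\le C\lambda^{-L}.
\]
\end{lemma}

\begin{proof}
We claim that, for $\Phi\ge0$,
\begin{equation}\label{e:lower}
 \E[\Phi(x_A)\mid\cF_L]\ge\bE\bigl[\Phi(x_A)\,1_{D\le L}\bigr].
\end{equation}
This is an equality when $A$ is empty.
All levels in $A$ are at most $L$, so we may use downward induction on the smallest level $\ell$ in $A$.

Consider the first stage.
Let $\boldsymbol\tau=(\tau_z)$ be a choice of trees at its sampled nodes, and let $A_{\boldsymbol\tau}$ be the resulting pending set.
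Through \eqref{e:rule} at the computed nodes, $\Phi(x_A)$ is a function of the sampled values and of the values on $A_{\boldsymbol\tau}$.
Integrate the sampled values against $\prod_zq_{\tau_z}$, and call the result $\Phi_{\boldsymbol\tau}(x_{A_{\boldsymbol\tau}})\ge0$.

The sampled nodes have disjoint cones.
So lemma~\ref{l:expand} and \eqref{e:dominate} give
\[
 \E[\Phi(x_A)\mid\cF_\ell]\ge\sum_{\boldsymbol\tau}{}'\,\prod_z\pi(\tau_z)\,\Phi_{\boldsymbol\tau}(x_{A_{\boldsymbol\tau}}).
\]
The prime restricts the sum to those $\boldsymbol\tau$ for which all ages in $A_{\boldsymbol\tau}$ are at most $L$.
Note that this forces $\tau_z\prec L$ for every $z$.

On the other hand, the later stages of the sampler form the sampler for $A_{\boldsymbol\tau}$.
Their values have higher levels, so they do not depend on the values of the first stage.
Hence
\[
 \bE\bigl[\Phi(x_A)1_{D\le L}\bigr]=\sum_{\boldsymbol\tau}{}'\,\prod_z\pi(\tau_z)\,
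 \bE\bigl[\Phi_{\boldsymbol\tau}(x_{A_{\boldsymbol\tau}})1_{D\le L}\bigr],
\]
where each term on the right refers to the sampler for $A_{\boldsymbol\tau}$.
Now condition the previous inequality on $\cF_L\subset\cF_\ell$, and apply the induction hypothesis to each $A_{\boldsymbol\tau}$.
This proves \eqref{e:lower}.

Applying \eqref{e:lower} to $\sup|\Phi|\pm\Phi$ gives the first inequality of the lemma.
The second follows from lemma~\ref{l:stop}.
\end{proof}

\section{Response formula and algorithm}\label{s:response}

\subsection{Differentiating the sampler}

Fix an outcome $\omega$, and let $\zeta$ list the values at the sampled nodes.
Every $x_z$ with $z\in\cC$ is a smooth function of $(\zeta,\gamma)$.
For a smooth $\Phi$ on $\T^A$, put
\[
 \Phi_\omega(\zeta,\gamma)=\Phi(x_A),\qquad Q_\omega(\zeta,\gamma)=\prod_{z\ \text{sampled}}q_{\tau_z}(\zeta_z).
\]
Then $Q_\omega$ is the density of $\zeta$ given $\omega$, so
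\begin{equation}\label{e:sum}
 \bE\,\Phi(x_A)=\sum_\omega\bP(\omega)\int\Phi_\omega Q_\omega\,d\zeta .
\end{equation}
Below, $\partial_\gamma$ is taken at fixed $\omega$ and $\zeta$.
Our estimator is
\begin{equation}\label{e:Y}
 Y=\frac{\partial_\gamma(\Phi_\omega Q_\omega)}{Q_\omega}
 =\partial_\gamma\Phi_\omega+\Phi_\omega\,\partial_\gamma\log Q_\omega .
\end{equation}

\begin{lemma}[growth of derivatives]\label{l:derivative}
For $0\le j\le r$, we have $|\partial_\gamma^j(\Phi_\omega Q_\omega)|\le CB^{jD}Q_\omega$.
\end{lemma}

\begin{remark*}
So the gradients may still explode, but more slowly than the tail of $D$ decays.
\end{remark*}

\begin{proof}
Put $\beta=3r\Delta\Lambda$.
We first show, from the oldest node to the youngest, that
\[
 |\partial_\gamma^jx_z|\le\beta^{j(D-a(z))}\qquad(z\in\cC,\ 1\le j\le r).
\]
At a sampled node the left side is zero.
At a computed node we have $a(z)\le D-1$.
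The function $F_z$ has at most $3\Delta$ arguments, including $\gamma$.
By induction, the $i$-th derivative of each argument is bounded by $\beta^{i(D-a(z)-1)}$.
Fa\`a di Bruno's formula has at most $j^j(3\Delta)^j$ terms, each bounded by $\Lambda\beta^{j(D-a(z)-1)}$.
This proves the bound.

The function $\Phi$ and each $\log q_{\tau_z}$ depend on at most $|\cC|+1$ of the variables $x_{z'}$ and $\gamma$.
Their partial derivatives up to order $r$ are bounded by $C$, by lemma~\ref{l:mixture}.
Hence, for $1\le j\le r$, Fa\`a di Bruno's formula and lemma~\ref{l:stop} give
\[
 |\partial_\gamma^j\Phi_\omega|+|\partial_\gamma^j\log Q_\omega|
 \le C|\cC|\,(|\cC|\beta^D)^j\le C(4\Delta^2\beta)^{jD}=CB^{jD}.
\]
The lemma follows by differentiating $\Phi_\omega\exp(\log Q_\omega)$.
\end{proof}

We identify a local observable with a function of finitely many nodes of ages $0$ and $1$.

\begin{theorem}[linear response without hyperbolicity]\label{t:main}
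Assume that the network is autonomous and outer mixing of order $r$.
For every $\gamma$ there is an $f_\gamma$-invariant probability measure $\rho_\gamma$ with the following properties.
Here $f=f_\gamma$, and $\Phi,\Psi$ are local observables.
\begin{enumerate}
\item For $\Leb$-almost every $x$, the averages $\frac1N\sum_{n<N}\Phi(f^nx)$ converge to $\rho_\gamma(\Phi)$.
Moreover, $\rho_\gamma(\Phi)=\bE\Phi$, and
\[
 |\Leb(\Phi\circ f^n)-\rho_\gamma(\Phi)|+|\rho_\gamma(\Psi\cdot\Phi\circ f^n)-\rho_\gamma(\Psi)\rho_\gamma(\Phi)|\le C\lambda^{-n}.
\]
\item The function $\gamma\mapsto\rho_\gamma(\Phi)$ is $C^r$. Its derivative is $\bE Y$, and $\bE Y^2\le C$.
\item Ruelle's formula holds:
\[
 \frac{d}{d\gamma}\rho_\gamma(\Phi)=\sum_{n\ge0}R_n,\qquad
 R_n=\int\nabla(\Phi\circ f^n)(fx)\cdot\partial_\gamma f(x)\,d\rho_\gamma(x),\qquad|R_n|\le CB^{-rn}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
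(1) Lemmas~\ref{l:mixture} and~\ref{l:compare}, with $L=T=n$, give $|\Leb(\Phi\circ f^n)-\bE\Phi|\le C\lambda^{-n}$.
Local observables are dense in $C(\cM)$.
So $f^n_*\Leb$ converges weakly to a probability measure $\rho_\gamma$ with $\rho_\gamma(\Phi)=\bE\Phi$.
It is invariant because $f$ is continuous.

Suppose that $\Psi$ involves only vertices of height at most $b_0$.
Start the network at time $-T$, where $T=t+n$ and $t\ge0$.
Then $\Psi\circ f^t$ is a function of nodes of ages $n$ and $n+1$, so it is $\cF_L$-measurable for $L=n-b_0-1$.
Lemma~\ref{l:compare} gives
\[
 \bigl|\Leb\bigl(\Psi\circ f^t\cdot(\Phi\circ f^{t+n}-\rho_\gamma(\Phi))\bigr)\bigr|\le C\lambda^{-n};
\]
for $n\le b_0+1$ this bound is trivial.
Letting $t\to\infty$ proves exponential mixing.
Taking $\Psi=\Phi-\rho_\gamma(\Phi)$ shows that the time average has mean-square error $O(1/N)$.
By the Borel--Cantelli lemma it converges almost everywhere along the squares $N=j^2$.
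Since $\Phi$ is bounded, it converges along all $N$.

(2) We have $B^r\le\lambda$ and $B^2\le\lambda$.
By lemmas~\ref{l:stop} and~\ref{l:derivative}, the series \eqref{e:sum} and its first $r$ termwise derivatives converge uniformly in $\gamma$.
The first derivative is $\bE Y$, and $\bE Y^2\le C\,\bE B^{2D}\le C$.

(3) Use the parameter $\gamma'$ in the rules of age $n$, and freeze it at $\gamma$ in all other rules.
As a family in $\gamma'$, this network is outer mixing with the same constants.
By lemma~\ref{l:compare}, the expectation of $\Phi$ under its sampler equals
\[
 \lim_{T\to\infty}\Leb(\Phi\circ f^n\circ f_{\gamma'}\circ f^{T-n-1})=\rho_\gamma(\Phi\circ f^n\circ f_{\gamma'}).
\]
Let $\partial_{(n)}$ denote the derivative in $\gamma'$ at $\gamma'=\gamma$.
The integrand on the right is a smooth function of $\gamma'$ and finitely many coordinates.
Differentiating both sides gives
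\[
 R_n=\sum_\omega\bP(\omega)\int\partial_{(n)}(\Phi_\omega Q_\omega)\,d\zeta .
\]
The integral vanishes if $D<n$, and is at most $CB^D$ in absolute value by lemma~\ref{l:derivative}.
Since $\bE[B^D1_{D\ge n}]\le C(B/\lambda)^n=CB^{-rn}$, we obtain the bound on $R_n$, and the double sum over $n$ and $\omega$ converges absolutely.
For each $\omega$ the chain rule gives $\partial_\gamma=\sum_{n\le D}\partial_{(n)}$.
Hence $\sum_nR_n=\bE Y$.
\end{proof}

\subsection{Pseudocode}

The following procedure returns one sample of $Y$.
A dot denotes the derivative in $\gamma$.
\begin{enumerate}[label=\roman*.]
\item Let $A$ be the set of nodes on which $\Phi$ depends, and run the exploration of section~\ref{s:define}.
Set $S=0$.
\item Go through $\cC$ from the oldest node to the youngest.
\begin{enumerate}
\item At a computed node, apply the rule and its tangent equation, summing over the inputs $z'$ of $z$:
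\[
 x_z=F_z,\qquad\dot x_z=\frac{\partial F_z}{\partial\gamma}+\sum_{z'}\frac{\partial F_z}{\partial x_{z'}}\dot x_{z'} .
\]
\item At a sampled node, draw $x_z$ from $q=q_{\tau_z}$ by rejection, using $q\le5/4$.
Set $\dot x_z=0$.
Summing over the side inputs $z'$ of $\tau_z$, update
\[
 S\leftarrow S+\frac1{q}\Bigl(\frac{\partial q}{\partial\gamma}+\sum_{z'}\frac{\partial q}{\partial x_{z'}}\dot x_{z'}\Bigr)(x_z).
\]
\end{enumerate}
\item Return $Y=\sum_{z\in A}(\partial\Phi/\partial x_z)\,\dot x_z+\Phi(x_A)\,S$.
\end{enumerate}
The mean of $N$ independent runs is unbiased and has variance at most $C/N$.

\section{Linear response on lattices and trees}\label{s:verify}

\subsection{Infinite lattices}

On $\Z^d$ we use the same rule $F:\T^{2d+2}\to\T$ at every site.
Write $x_\pm$ for the inputs at $v\pm e_1$.

\begin{theorem}[lattices]\label{t:lattice}
Fix $r\ge1$, and let $F^0$ have one of the following forms, where $m$ is an integer.
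\begin{enumerate}[label=\textup{(\alph*)}]
\item $F^0=m(x_++x_-)+G$, where $|m|\ge2$, and $G:\T^{2d}\to\T$ is any smooth function of the other inputs.
\item $F^0=mH^0$, where $H^0:\T^{2d+2}\to\T$ is smooth and is a diffeomorphism in each of $x_+$ and $x_-$ separately, and $m\ge m_0(H^0,r)$.
\end{enumerate}
Then there are $J$ and a $C^J$-neighborhood of $F^0$ such that the conclusions of theorem~\ref{t:main} hold for every smooth family $F_\gamma$ in this neighborhood.
The constants are locally uniform in $\gamma$.
\end{theorem}

\begin{remark*}
The neighborhood depends on $F^0$ and $r$.
The perturbation may involve all inputs and need not preserve any structure.
\end{remark*}

\begin{proof}
The conclusions are local in $\gamma$.
Fix $\gamma_0$, and replace $\gamma$ by $\gamma_0+\eta\gamma$ with $|\gamma|<1$ and $\eta$ small.
We may then assume that the real-valued function $X=F_\gamma-F^0$ is $C^J$-small in all its variables, including $\gamma$.
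It remains to check definition~\ref{d:mixing}.
We shall choose $s$ and take $J=s+r+1$.

The outer input $y$ is $x_+$ or $x_-$.
Write
\[
 F=mH(y,w,\gamma)+\tilde G(w).
\]
In case (a), take $H=y+X/m$, and let $\tilde G$ collect the remaining terms of $F^0$.
In case (b), take $H=H^0+X/m$ and $\tilde G=0$.
In both cases $H(\cdot,w,\gamma)$ is a diffeomorphism, and
\[
 \cN=U\circ S_m\circ H_*,\qquad S_mu(x)=\sum_{n\ne0}\hat u(mn)e(nx),
\]
where $U$ is the rotation by $\tilde G(w)$.
We estimate the three factors.

First, $\|S_mu\|_j\le|m|^{-j}\|u\|_j$, and $S_mu$ has mean zero.

Second, $\partial^\alpha U$ multiplies the $n$-th Fourier coefficient by $\partial^\alpha e(-n\tilde G)=O(|n|^{|\alpha|})$.
Hence $\|\partial^\alpha Uu\|_{j-|\alpha|}\le C_1\|u\|_j$ for $u$ of mean zero and $|\alpha|\le r$.
Here $C_1$ depends on $\tilde G$ and $r$, but not on $j$.

Third, $H_*u=(u\circ H^{-1})\,|\partial_xH^{-1}|$.
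For $i+|\alpha|\le s+r$, the function $\partial_x^i\partial^\alpha H_*u$ is a combination of the functions $u^{(l)}\circ H^{-1}$ with $l\le i+|\alpha|$.
Its coefficients are polynomials in the derivatives of $H^{-1}$ of order at most $J$.
Hence $\|\partial^\alpha H_*u\|_{j-|\alpha|}\le C_2\|u\|_j$ for $s+|\alpha|\le j\le s+r$.
In case (a), these coefficients converge uniformly to those of the identity map as $X\to0$ in $C^J$.
So, for any given $s$, we can achieve $C_2=2$ by shrinking the neighborhood.

By the Leibniz rule, we may take $\delta=2^rC_1C_2|m|^{-s}$.
In case (a), $\Lambda$ and $C_1$ do not depend on $s$.
We choose $s$ so that $2^{r+1}C_1|m|^{-s}\le B^{-4r-4}$, and then choose the neighborhood.
In case (b), take $s=4r+5$.
Then $C_1$ and $C_2$ are bounded uniformly in $m$, and $B=O(m)$.
Hence $\delta\le B^{-4r-4}$ for large $m$.
\end{proof}

\subsection{Finite lattices at infinite time}

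Now run the same rule on $(\Z/M\Z)^d$, and add $\sigma\xi_z$ to the right side of \eqref{e:rule}.
The $\xi_z$ are independent, with a common smooth density compactly supported in $(-\frac12,\frac12)$.

\begin{theorem}[exponentially small noise suffices]\label{t:finite}
Let $F_\gamma$ be as in theorem~\ref{t:lattice}, and let $\Phi$ be a local observable.
There are $c,C>0$, locally uniform in $\gamma$, such that for all large $M$, all $\sigma\in[e^{-cM},1]$, and every initial state at time $0$,
\[
 \bigl|\E\,\Phi(x(t),x(t-1))-\rho_\gamma(\Phi)\bigr|\le C\sigma\qquad\text{for all }t\ge M .
\]
\end{theorem}

\begin{remark*}
The bound passes to every stationary measure.
Take $r\ge2$ and $\sigma=e^{-cM}$.
Then a difference quotient of stationary averages with increment $\eta$ equals $\sum_nR_n$ up to an error $O(\eta+e^{-cM}/\eta)$.
\end{remark*}

\begin{proof}
Shift time so that $t=0$.
Put $T=\lfloor M/4\rfloor$ and $L=\lfloor T/2\rfloor$.
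Condition on the orbit up to time $-T-1$, and on all $\xi_z$ with $a(z)<T$.
The values at time $-T$ are then independent, with smooth densities $p$ satisfying $\|p\|_s\le C\sigma^{-s-1}$.
Between times $-T$ and $0$, the nodes that influence $\Phi$ do not wrap around the lattice.
So we may regard the system as a network on $\Z^d$ with rules $F+\sigma\xi_z$.

Adding a constant to the rule composes $\cN_z$ with a rotation.
Also, $\|u'\|_{j-1}=\|u\|_j$ for $u$ of mean zero.
Hence this network is outer mixing with the same constants, even if we regard $\sigma$ as its parameter.

We check \eqref{e:dominate}.
For small $c$ and large $M$ we have $\delta^{T-L-1}\|p\|_s\le1$.
Let $z$ have age $a\le L$, and put $i=L-a+1$.
Since $k=1$, there is one tree $\tau(j)$ at $z$ with $j$ nodes, and $\tau(j)\prec L$ exactly when $j<i$.
Iterating \eqref{e:recursion} gives
\[
 p_z=1+\sum_{j=1}^{T-a-1}n_{\tau(j)}+\mathcal R,\qquad
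 \sup|n_{\tau(j)}|\le\delta^j,\qquad\sup|\mathcal R|\le\delta^{T-a}\|p\|_s\le\delta^i .
\]
Therefore, by \eqref{e:constants},
\[
 p_z-\sum_{\tau\prec L}\pi(\tau)q_\tau\ge\sum_{j\ge i}\varepsilon^j-\sum_{j\ge i}\delta^j-\delta^i\ge\varepsilon^i-3\delta^i\ge0 .
\]

By lemma~\ref{l:compare}, the conditional mean of $\Phi$ is within $C\lambda^{-L}$ of its mean under the sampler with rules $F+\sigma\xi_z$.
By lemmas~\ref{l:stop} and~\ref{l:derivative}, the latter mean is Lipschitz in $\sigma$, uniformly in $\xi$.
At $\sigma=0$ it equals $\rho_\gamma(\Phi)$.
Finally, $\lambda^{-L}\le Ce^{-cM}\le C\sigma$ for small $c$.
\end{proof}

\subsection{Trees}

Let $I$ be a compact interval.
Let $g_\gamma:\T^2\to\T$ and $\psi_\gamma:\T^2\to\R$ be smooth jointly with $\gamma\in I$.
We call $\psi$ \emph{non-flat} if, at every $(\gamma,x,y)$, some derivative $\partial_y^j\psi_\gamma(x,y)$ with $j\ge2$ is nonzero.

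\begin{theorem}[trees]\label{t:tree}
Let $g$ be arbitrary, let $\psi$ be non-flat, and fix $r\ge1$.
For all sufficiently large $\Delta$, the network
\[
 x_v(t)=g_\gamma\bigl(x_v(t-1),x_v(t-2)\bigr)+\sum_{u\sim v}\psi_\gamma\bigl(x_v(t-1),x_u(t-1)\bigr)
\]
on the $\Delta$-regular tree is outer mixing of order $r$.
Hence theorem~\ref{t:main} holds on all of $I$.
\end{theorem}

\begin{remark*}
(1) Non-flatness is open by compactness and dense by transversality.
It holds for every analytic $\psi$ that is never constant in $y$.
(2) The choice $\psi=\kappa\sin2\pi(y-x)$, with any $\kappa\ne0$, gives discrete-time Kuramoto networks and networks of kicked rotors.
\end{remark*}

\begin{proof}
For $n\ne0$, put
\[
 c_n=\sup_{\gamma\in I,\ x\in\T,\ l\in\Z}\Bigl|\int e\bigl(ly-n\psi_\gamma(x,y)\bigr)dy\Bigr| .
\]
By compactness there are $j_0$, $\mu>0$ and a finite partition of $\T$ into arcs with the following property.
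For each $(\gamma,x)$ and each arc, some $j\in[2,j_0]$ satisfies $|\partial_y^j\psi_\gamma|\ge\mu$ on the whole arc.

Van der Corput's lemma \cite[chapter VIII, proposition 2]{Stein} states that if $j\ge2$ and a smooth real $\phi$ satisfies $|\phi^{(j)}|\ge\nu$ on an interval, then the integral of $e^{i\phi}$ over that interval has modulus at most $C_j\nu^{-1/j}$.
Hence $c_n\le C|n|^{-1/j_0}$.

For fixed $n$, the integral tends to zero as $|l|\to\infty$, uniformly in $(\gamma,x)$.
So the supremum is attained.
It is less than $1$, since otherwise some $\psi_\gamma(x,\cdot)$ would be affine.
Therefore $\sup_nc_n<1$.
A weighted geometric mean of the two bounds gives
\[
 c_n\le\theta|n|^{-c}\qquad\text{for some }\theta<1,\ c>0 .
\]

Let $\tilde G(w,\gamma)$ be the sum of $g$ and the term from the one neighbor that is not higher.
The $n$-th Fourier coefficient of $\cN_z(u_1,\dots,u_k)$ is
\[
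 e(-n\tilde G)\prod_{i=1}^k\int e\bigl(-n\psi_\gamma(x,y)\bigr)u_i(y)\,dy,\qquad x=x_v(t-1).
\]
By \eqref{e:sobolev}, the $i$-th integral is at most $c_n\|u_i\|_1$ in modulus.
A derivative $\partial^\alpha$ with $|\alpha|\le r$ produces at most $(k+1)^r=\Delta^r$ terms.
In each term, at least $k-r$ of the integrals are not differentiated.
Bounding the other factors trivially, we find that the $n$-th coefficient of $\partial^\alpha\cN_z(u_1,\dots,u_k)$ is at most
\[
 C\Delta^r|n|^rc_n^{k-r}\prod_i\|u_i\|_1,
\]
where $C$ does not depend on $\Delta$.

Take $s=1$.
For large $k=\Delta-1$, condition (2) of definition~\ref{d:mixing} then holds with
\[
 \delta=C\Delta^r\theta^{k-r}\sum_{n\ne0}|n|^{2r+1-c(k-r)}\le C'\Delta^r\theta^{\Delta}.
\]
Condition (1) holds with $\Lambda=O(\Delta)$.
So $B^{4r+4}$ is polynomial in $\Delta$, and condition (3) holds for large $\Delta$.
\end{proof}

\section{Discussions}\label{s:discuss}

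\subsection{Cost estimation}

Consider the lattices of theorem~\ref{t:lattice}.
We count as one operation an evaluation of the rule, of one of its derivatives, or of one inverse branch in the outer input.

Let $\cL_1,\dots,\cL_j$ be the transfer operators of the maps $y\mapsto F$ along a tree $\tau$ with $j\ge1$ nodes, starting from the root.
Then
\[
 n_\tau=\cL_1\cdots\cL_j1-\cL_1\cdots\cL_{j-1}1 .
\]
This is a sum over $O(|m|^j)$ inverse branches, where $j\le D$ and $|m|\le\Lambda$.
Rejection sampling takes $5/4$ trials on average.
Given $\omega$, one run of the pseudocode thus takes $O(|\cC|^2D\Lambda^D)=O(B^D)$ operations on average.
By lemma~\ref{l:stop}, this has finite expectation.

Root-mean-square error $\eta$ therefore has expected cost $O(\eta^{-2})$, although the system has infinitely many degrees of freedom.
For comparison, each step of the fast response algorithm costs the product of the dimension and the unstable dimension for sparse systems, and the algorithm needs a hyperbolic splitting \cite{Ni}.
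Our constants are crude, and we have not tested the algorithm numerically.

\subsection{Beyond outer mixing}

We do not prove that every large chaotic system has a linear response.
There are three limitations.

First, outer mixing is a high-temperature condition, since it makes the conditional densities $p_z$ close to uniform.
It does not cover the Lorenz 96 system or other continuous-time models.

Second, on $\Z^d$ we need expansion along the edge of the light cone.
This is compatible with the absence of any hyperbolic or dominated splitting, but it excludes sinusoidal coupling in that direction.
On trees the branching of the cones replaces expansion.

Third, for noiseless systems we take the thermodynamic limit before the long-time limit.
The other order is treated only on lattices, with the exponentially small noise of theorem~\ref{t:finite}.
Section~\ref{s:sink} shows that a finite noiseless network can have physical measures unrelated to $\rho_\gamma$.

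\section{Three non-hyperbolic examples}\label{s:examples}

\subsection{Kubo's formula for coupled standard maps}

On $\Z^d$, consider the discrete sine-Gordon equation
\[
 x_v(t+1)-2x_v(t)+x_v(t-1)=m\sum_{u\sim v}\bigl(x_u(t)-x_v(t)\bigr)+\frac{\kappa}{2\pi}\sin2\pi x_v(t)+\gamma Z_v .
\]
Here $m\ge2$ is an integer, $\kappa$ is arbitrary, and $Z_v$ is any fixed smooth real function of the inputs.
For example, $Z_v=1-\sin2\pi(x_v(t)-x_v(t-1))$ represents a drive and a friction.

At $\gamma=0$ the map $f$ is symplectic and preserves $\Leb$, so $\rho_0=\Leb$.
At the fixed point $x=0$, the multipliers $\mu$ of wave number $\theta$ satisfy
\[
 \mu+\mu^{-1}=2+\kappa-2m\sum_i(1-\cos\theta_i).
\]
Let $0<\kappa<4md$.
Then $|\mu|=1$ for an open set of wave numbers, and the moduli $|\mu|$ fill an interval with $1$ in its interior.
So the linearization on $\ell^2$ has no hyperbolic or dominated splitting.

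Nevertheless, theorem~\ref{t:lattice}(a) gives a physical measure for all small $\gamma$, with $C^r$ response.
Put $X=\partial_\gamma f\circ f^{-1}$ at $\gamma=0$, and let $\operatorname{div}_v$ be the divergence in the two coordinates at $v$.
Integrating $R_n$ by parts gives Kubo's formula
\[
 \frac{d}{d\gamma}\rho_\gamma(\Phi)\Big|_{\gamma=0}=-\sum_{n\ge0}\sum_{v}\Leb\bigl(\Phi\circ f^n\cdot\operatorname{div}_vX\bigr).
\]
The inner sum has finitely many nonzero terms, and the outer sum converges exponentially.

\subsection{Robust non-hyperbolicity}

On $\Z^d$, take
\[
 x_v(t+1)=g(x_v(t))+2\sum_{u\sim v}x_u(t),
\]
where $g$ is any smooth circle map with $g(0)=0$ and $g'(0)=0$.
At $x=0$ the multiplier is $4\sum_i\cos\theta_i$, whose modulus takes every value in $[0,4d]$.
Since $4d\ne1$, this fixed point persists as a constant configuration under every small perturbation of the rule.
By continuity in $\theta$, the moduli of its multipliers still cover $[\frac12,2]$.
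So theorem~\ref{t:lattice} applies to an open set of rules, each of which has a non-hyperbolic fixed point.

\subsection{Differentiable response across the birth of a sink}\label{s:sink}

Fix $\kappa>0$ and a large $\Delta$.
On any $\Delta$-regular graph, take
\[
 x_v(t+1)=\gamma-\kappa\sum_{u\sim v}\bigl(1-\cos2\pi x_u(t)\bigr).
\]
The constant configuration with value $x$ is fixed when $\gamma=x+\Delta\kappa(1-\cos2\pi x)$.
The Jacobian there is $\mu(x)/\Delta$ times the adjacency matrix, where $\mu(x)=-2\pi\Delta\kappa\sin2\pi x$.
Its norm on $\ell^\infty$ is $|\mu(x)|$.

Let $x_*\in(-\frac14,0)$ solve $\mu(x_*)=1$, and let $\gamma_*<0$ be the corresponding parameter.
For $\gamma\in(\gamma_*,0]$ there is an attracting fixed point $x(\gamma)$, and $x(\gamma)-x_*$ is of order $\sqrt{\gamma-\gamma_*}$.
On every finite $\Delta$-regular graph, however large, its Dirac mass is a physical measure.
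The response of that measure diverges as $\gamma\downarrow\gamma_*$, where the sink disappears in a saddle-node bifurcation.

On the infinite tree, the same fixed point attracts a neighborhood in the supremum metric.
It also lies in the support of $\rho_\gamma$.
Indeed, for a set $A$ of nodes of age $0$, all trees in the exploration are empty with probability $\pi(\emptyset)^{|A|}>0$, and the output is then uniform.
So the law of $x(0)$ has full support, and by invariance so does that of $x(-1)$, of which $x(0)$ is a continuous function.

Yet, by theorem~\ref{t:tree} with $I=[-1,1]$ and periodicity in $\gamma$, almost every orbit of the infinite network is distributed according to $\rho_\gamma$.
The function $\rho_\gamma(\Phi)$ is $C^r$ on the whole real line, and Ruelle's formula holds at every parameter, including $\gamma_*$.

\begin{thebibliography}{99}
\bibitem{Bal} V. Baladi, Linear response, or else, Proc. ICM Seoul 2014; arXiv:1408.2937.
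\bibitem{BKP} B. Bertini, P. Kos, T. Prosen, Exact correlation functions for dual-unitary lattice models in $1+1$ dimensions, Phys. Rev. Lett. 123 (2019).
\bibitem{BK} J. Bricmont, A. Kupiainen, High temperature expansions and dynamical systems, Comm. Math. Phys. 178 (1996).
\bibitem{BS} L. A. Bunimovich, Ya. G. Sinai, Spacetime chaos in coupled map lattices, Nonlinearity 1 (1988).
\bibitem{CDKP} A. Christopoulos, A. De Luca, D. L. Kovrizhin, T. Prosen, Dual symplectic classical circuits: an exactly solvable model of many-body chaos, arXiv:2307.01786.
\bibitem{CFF} F. Comets, R. Fern\'andez, P. A. Ferrari, Processes with long memory: regenerative construction and perfect simulation, Ann. Appl. Probab. 12 (2002).
\bibitem{Dol} D. Dolgopyat, On differentiability of SRB states for partially hyperbolic systems, Invent. Math. 155 (2004).
\bibitem{FG} I. Fouxon, B. Gutkin, Local correlations in coupled cat maps with space-time duality, J. Phys. A 55 (2022).
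\bibitem{GC} G. Gallavotti, E. G. D. Cohen, Dynamical ensembles in stationary states, J. Stat. Phys. 80 (1995).
\bibitem{GLO} A. Galves, E. L\"ocherbach, E. Orlandi, Perfect simulation of infinite range Gibbs measures and coupling with their finite range approximations, J. Stat. Phys. 138 (2010).
\bibitem{Hed} G. A. Hedlund, Endomorphisms and automorphisms of the shift dynamical system, Math. Systems Theory 3 (1969).
\bibitem{JL} M. Jiang, R. de la Llave, Linear response function for coupled hyperbolic attractors, Comm. Math. Phys. 261 (2006).
\bibitem{Kal} S. Kalikow, Random Markov processes and uniform martingales, Israel J. Math. 71 (1990).
\bibitem{KL} G. Keller, C. Liverani, Uniqueness of the SRB measure for piecewise expanding weakly coupled map lattices in any dimension, Comm. Math. Phys. 262 (2006).
\bibitem{KZ} G. Keller, R. Zweim\"uller, Unidirectionally coupled interval maps: between dynamics and statistical mechanics, Nonlinearity 15 (2002).
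\bibitem{KBP} P. Kos, B. Bertini, T. Prosen, Correlations in perturbed dual-unitary circuits: efficient path-integral formula, Phys. Rev. X 11 (2021).
\bibitem{Lak} A. Lakshminarayan, Solvable models of many-body chaos from dual-Koopman circuits, arXiv:2307.04950.
\bibitem{LE} P. L'Ecuyer, A unified view of the IPA, SF, and LR gradient estimation techniques, Management Sci. 36 (1990).
\bibitem{MST} I. Marcovici, M. Sablik, S. Taati, Ergodicity of some classes of cellular automata subject to noise, Electron. J. Probab. 24 (2019).
\bibitem{Ni} A. Ni, Fast differentiation of hyperbolic chaos, arXiv:2009.00595.
\bibitem{PW} J. G. Propp, D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, Random Structures Algorithms 9 (1996).
\bibitem{R97} D. Ruelle, Differentiation of SRB states, Comm. Math. Phys. 187 (1997); correction and complements, ibid. 234 (2003).
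\bibitem{R09} D. Ruelle, A review of linear response theory for general differentiable dynamical systems, Nonlinearity 22 (2009).
\bibitem{ST} F. M. S\'elley, M. Tanzi, Linear response for a family of self-consistent transfer operators, Comm. Math. Phys. 382 (2021).
\bibitem{Stein} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{WG18} C. L. Wormell, G. A. Gottwald, On the validity of linear response theory in high-dimensional deterministic dynamical systems, J. Stat. Phys. 172 (2018).
\bibitem{WG19} C. L. Wormell, G. A. Gottwald, Linear response for macroscopic observables in high-dimensional systems, Chaos 29 (2019).
\end{thebibliography}

\end{document}
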